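\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{folkman}{Folkman's Theorem}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nnr}{\operatorname{rank}_+}
\newcommand{\binr}{\operatorname{rank}_{0,1}}
\newcommand{\unif}{\operatorname{unif}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Nonnegative Rank vs.\ Binary Rank: The Exact Gap for Partial Matrices and a Nearly Tight Gap for Total Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly how far the binary rank of a partial $0$-$1$ matrix can exceed its nonnegative rank: if the nonnegative rank is $r$, the possible binary ranks are precisely $r,r+1,\ldots,2^r-1$. This sharpens a separation of $2^{r^{\Omega(1)}}$ due to Watson. We also refute Watson's conjecture about the AND gadget and prove a corrected form of it. For total $0$-$1$ matrices of nonnegative rank at most $r$, we show that the binary rank can be $r^{\Omega(\log r/\log\log r)}$, close to the known upper bound $r^{O(\log r)}$. In both settings we also separate each of the two ranks from the least size of a uniform rectangle cover.
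\end{abstract}


\section{Introduction}
\label{sec:intro}

A \emph{partial} $0$-$1$ matrix $M$ has entries in $\{0,1,*\}$, and it is \emph{total} if no entry is $*$. We identify a combinatorial rectangle with its indicator matrix. For a positive integer $t$, a \emph{$t$-fold cover} of $M$ is a list of rectangles such that every $1$ of $M$ lies in exactly $t$ of them and every $0$ lies in none. Nothing is required of the $*$ entries. Repetitions are allowed and count toward the size of the list. We compare three quantities.
\begin{itemize}
\item[(i)] The \emph{nonnegative rank} $\nnr(M)$ is the least number of nonnegative rank $1$ matrices whose sum equals $M$ outside the $*$ entries.
\item[(ii)] The \emph{uniform cover number} $\unif(M)$ is the least size of a $t$-fold cover of $M$, over all $t$.
\item[(iii)] The \emph{binary rank} $\binr(M)$ is the least size of a $1$-fold cover of $M$.
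\end{itemize}
Giving each rectangle of a $t$-fold cover weight $1/t$ shows that $\nnr(M)\le\unif(M)\le\binr(M)$.

In communication complexity, $\log\binr(M)$ is the cost of an unambiguous nondeterministic protocol for $M$, while $\log\nnr(M)$ measures the cost of sampling a uniformly random $1$-entry. (Logarithms are in base $2$.) For total matrices, the protocol of Lov\'asz and Saks \cite{LS} gives
\begin{equation}
\label{eq:quadratic}
\log\binr(M)~\le~O\bigl(\log^2\nnr(M)\bigr).
\end{equation}
Watson \cite{Wat} asked how far apart the two ranks can be. He constructed partial matrices with nonnegative rank at most $n^{101}$ and binary rank $2^{\Omega(\sqrt{n\log n})}$, and total matrices on which the ranks differ by a factor of $4/3$. He also asked where the uniform cover number lies between them.

Our first result settles the comparison of the two ranks for partial matrices.

\begin{theorem}
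\label{thm:partial}
Let $r$ and $b$ be positive integers. There is a partial $0$-$1$ matrix $M$ with $\nnr(M)=r$ and $\binr(M)=b$ if and only if $r\le b\le 2^r-1$. For $b=2^r-1$ the matrix can be chosen so that also $\unif(M)=2^r-1$.
\end{theorem}

These matrices come from Ramsey theory and are very large. An exponential gap, with a smaller base, already occurs in a familiar family. For $1\le k\le n$, let $A_{n,k}$ have rows and columns indexed by the subsets of $[n]=\{1,\ldots,n\}$, with entry $(x,y)$ equal to $1$ if $|x\cap y|=k$, to $0$ if $x\cap y=\emptyset$, and to $*$ otherwise. The $n$ rectangles $\{(x,y):i\in x\cap y\}$ form a $k$-fold cover, so $\unif(A_{n,k})\le n$. Watson's conjecture about the AND gadget \cite[Section 2]{Wat} says that $\binr(A_{n,n/2})\ge 2^{\Omega(n)}$. This fails because of the particular choice $k=n/2$, but it holds for $k=n/4$ when $k$ is prime.

\begin{theorem}
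\label{thm:and}
~\begin{itemize}
\item[(1)] For every even $n$, $\binr(A_{n,n/2})\le 3$.
\item[(2)] For primes $p$, $\binr(A_{4p,p})\ge\Omega\bigl((27/16)^p\bigr)$.
\end{itemize}
\end{theorem}

For total matrices, we show that the exponent $2$ in \eqref{eq:quadratic} is optimal. It remains optimal if either of the two ranks is replaced by the uniform cover number.

\begin{theorem}
\label{thm:total}
The following hold for all sufficiently large $r$.
\begin{itemize}
\item[(1)] Some total $0$-$1$ matrix $M$ has $\nnr(M)\le\unif(M)\le r$ and $\binr(M)\ge r^{\Omega(\log r/\log\log r)}$.
\item[(2)] Some total $0$-$1$ matrix $M$ has $\nnr(M)\le r$ and $\unif(M)\ge r^{\Omega(\log r/(\log\log r)^2)}$.
\end{itemize}
\end{theorem}

Part (1) falls short of \eqref{eq:quadratic} by a factor of $\log\log r$ in the exponent, which we have not been able to remove.

We know of no published improvement on Watson's separations; see \cite{Par} for a recent survey of binary rank. The gap between binary rank and \emph{real} rank has seen much progress. Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK} found total matrices of binary rank $r$ whose $0$'s need $r^{\widetilde\Omega(\log r)}$ rectangles to cover, and Pabbaraju \cite{Pab} improved this to the optimal $r^{\Omega(\log r)}$. The complements of these matrices have small real rank and large binary rank. However, a lower bound on the cover number applies equally to nonnegative rank, so it cannot separate the ranks studied here. The same is true of the lower bounds on unambiguous communication that G\"o\"os, Kiefer, and Yuan \cite{GKY} obtain through nonnegative rank. Ramsey arguments have recently been used by Bourneuf, Kiladjian, and Thomass\'e \cite{BKT} to show, for other complexity measures, that simple partial matrices may have only complicated completions.

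Our proofs draw on several known ideas. Theorem~\ref{thm:and}(2) combines the inclusion matrices of Frankl and Wilson \cite{FW} with the entrywise product argument that is standard in the study of minrank (see, e.g., \cite{LuS}). The analogous bound for \emph{deterministic} protocols is that of Buhrman, Cleve, and Wigderson \cite{BCW} for the distributed Deutsch--Jozsa problem. The matrices of Theorem~\ref{thm:total} use pointers in the spirit of G\"o\"os, Pitassi, and Watson \cite{GPW}, stored in a cheat sheet as in \cite{ABK,ABB}. The lower bound uses Razborov's rank method \cite{Raz}, and Lemma~\ref{lem:lift} is a self-contained variant of the lifting of Nullstellensatz degree to rank in \cite{PR,dRMNPRV}. Lemma~\ref{lem:design} is a Nullstellensatz design for the onto pigeonhole principle, whose behavior in characteristic $p$ was studied by Beame and Riis \cite{BR}; its counting step resembles a lemma of Heged\H{u}s \cite{Heg}. A degree bound of this kind for matching formulas is applied to hitting refutations in \cite{Hit}.


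\section{Partial Matrices}
\label{sec:partial}

This section contains the proofs of Theorems~\ref{thm:partial} and~\ref{thm:and}. Throughout the paper, $J$ is an all $1$'s matrix and $\circ$ is the entrywise product.

\subsection{Proof of Theorem~\ref{thm:partial}}

\begin{lemma}
\label{lem:types}
If $M$ is a partial $0$-$1$ matrix with $\nnr(M)\le r$, then $\binr(M)\le 2^r-1$.
\end{lemma}

\begin{proof}
Let $UV$ agree with $M$ outside the $*$ entries, where $U$ and $V$ are nonnegative and have inner dimension $r$. For each nonempty $S\subseteq[r]$, take the rectangle formed by the rows whose support in $U$ equals $S$ and the columns whose support in $V$ meets $S$. These rectangles partition the positive entries of $UV$, so they form a $1$-fold cover of $M$.
\end{proof}

A nonnegative decomposition can rescale a column in arbitrarily many ways at no cost, whereas a short list of rectangles distinguishes only boundedly many kinds of columns. We exploit this with the finite sums theorem (see \cite[Section 3.4]{GRS}).

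\begin{folkman}
For all positive integers $r$ and $c$ there is an $N$ with the following property. For every coloring of $[N]$ with at most $c$ colors, there are $a_1,\ldots,a_r\in[N]$ such that the sums $\sum_{i\in S}a_i$, over all nonempty $S\subseteq[r]$, lie in $[N]$ and have the same color.
\end{folkman}

Fix $r$, and take $N$ for $c=2^{4^r}$. Let $M$ have a row for each $u\in\{0,1,\ldots,N\}^r$ and a column for each pair $(y,s)$ with $y\subseteq[r]$ and $s\in[N]$, and put
\begin{equation}
\label{eq:folkman}
M\bigl(u,(y,s)\bigr)~=~\begin{cases}1&\text{if }\sum_{i\in y}u_i=s,\\0&\text{if }\sum_{i\in y}u_i=0,\\ *&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}
\label{lem:folkman}
The matrix in \eqref{eq:folkman} has $\nnr(M)=r$ and $\unif(M)\ge 2^r-1$.
\end{lemma}

\begin{proof}
The matrix with entries $\sum_{i\in y}u_i/s$ agrees with $M$ and is a sum of $r$ nonnegative rank $1$ matrices, one for each $i$. The rows indexed by unit vectors and the columns $(\{i\},1)$ form an $r\times r$ identity matrix. Hence $\nnr(M)=r$.

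Suppose $R_1,\ldots,R_b$ is a $t$-fold cover with $b<2^r-1$, and let $F=\sum_kR_k$. Give each $s\in[N]$ the color
\[
\bigl\{(y,k):(y,s)\text{ is a column of }R_k\bigr\}.
\]
There are at most $2^{2^rb}\le c$ colors. If $s$ and $s'$ have the same color, then for every $y$ the columns $(y,s)$ and $(y,s')$ of $F$ are identical.

Take $a_1,\ldots,a_r$ from Folkman's Theorem. For $x\subseteq[r]$, let $u^x$ have $i$-th coordinate $a_i$ if $i\in x$ and $0$ otherwise. We compute the submatrix of $F$ on the rows $u^x$ and the columns $(y,a_1)$. If $x\cap y=\emptyset$, the entry of $M$ is $0$, so $F(u^x,(y,a_1))=0$. If $x\cap y\ne\emptyset$, then $s=\sum_{i\in x\cap y}a_i$ has the same color as $a_1$, and $M(u^x,(y,s))=1$. Therefore
\[
F\bigl(u^x,(y,a_1)\bigr)~=~F\bigl(u^x,(y,s)\bigr)~=~t.
\]
The submatrix is thus $t(J-D)$, where $D$ is the $2^r\times 2^r$ disjointness matrix. Since $D=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]^{\otimes r}$ is invertible, we get $b\ge\rank(F)\ge 2^r-1$, a contradiction.
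\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
The condition $r\le b\le 2^r-1$ is necessary by Lemma~\ref{lem:types}. The two lemmas show that the matrix in \eqref{eq:folkman} has nonnegative rank $r$ and $\unif(M)=\binr(M)=2^r-1$.

For the other values of $b$, begin with the $r$ rows of $M$ indexed by unit vectors. Both ranks of this submatrix equal $r$. Now restore the remaining rows one at a time. The nonnegative rank stays equal to $r$. Each step raises the binary rank by at most $1$, because the $1$'s of the new row form a rectangle. So the binary rank passes through every value from $r$ to $2^r-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:and}}

\begin{proof}[Proof of Theorem~\ref{thm:and}(1)]
Let $\mathcal L$ consist of the sets of size greater than $n/2$. Let $\mathcal E_1$ and $\mathcal E_0$ consist of the sets of size $n/2$ that do and do not contain the element $1$, respectively. The rectangles
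\[
\mathcal L\times(\mathcal L\cup\mathcal E_0\cup\mathcal E_1),\qquad
\mathcal E_0\times(\mathcal L\cup\mathcal E_0),\qquad
\mathcal E_1\times(\mathcal L\cup\mathcal E_1)
\]
are pairwise disjoint and contain only intersecting pairs of sets. If $|x\cap y|=n/2$, then both sets have size at least $n/2$, and they are equal if both have size $n/2$. So every $1$-entry is covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:and}(2)]
Let $n=4p$, and let $F$ be the sum of the $b$ rectangles in a $1$-fold cover of $A_{n,p}$. Define two square matrices, indexed by the $(2p-1)$-element subsets of $[n]$, by
\[
F'(x,x')~=~F\bigl(x,[n]\smallsetminus x'\bigr)\qquad\text{and}\qquad W(x,x')~=~\binom{|x\cap x'|}{p-1}.
\]
Work over $\F_p$. Then $J-F'$ has rank at most $b+1$. The matrix $W$ counts common subsets of size $p-1$, so it has rank at most $\binom n{p-1}$. An entry of $W$ is nonzero exactly when $|x\cap x'|\equiv-1\pmod p$, that is, when $x=x'$ or $|x\smallsetminus x'|=p$. The entry of $F'$ is $0$ in the first case and $1$ in the second. Thus $W\circ(J-F')$ is an invertible diagonal matrix. Rank is submultiplicative under $\circ$, so
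\[
b+1~\ge~\binom{4p}{2p-1}\Big/\binom{4p}{p-1}~=~\binom{3p+1}{p}\Big/\binom{2p-1}{p}~=~\Theta\bigl((27/16)^p\bigr)
\]
by Stirling's formula.
\end{proof}


\section{Total Matrices}
\label{sec:total}

We now prove Theorem~\ref{thm:total}. The plan is to hide a key in a group of variables called a block. A fractional decomposition can read the key by looking at four variables, but the weights it uses have denominator $p^2$. Modulo $p$, no set of fewer than $p$ variables reveals the key. Our matrix runs a contest among $p$ blocks, in which knowing the key of one contestant makes it cheap to eliminate a contestant.

\subsection{Three Lemmas}

Fix an odd prime $p$, and let $s=p^3$ and $m=s^2=p^6$. Take disjoint sets $H$ of $p-1$ \emph{holes}, $\Pi$ of $2p-1$ \emph{pigeons}, and $K$ of $m$ \emph{keys}. A \emph{block} $z$ is an assignment to the following $n=4p-2$ variables:
\begin{itemize}
\item a variable $z_h\in\Pi$ for each hole $h$;
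\item a variable $z_u\in H\cup K$ for each pigeon $u$;
\item $p$ variables with values in $\{0,1\}$, called \emph{flags} and indexed by $\F_p$.
\end{itemize}
A block is \emph{flagged} if at least one flag is $1$. For a key $a$, a block is \emph{$a$-perfect} if it is not flagged and there is an injection $\mu\colon H\to\Pi$ such that $z_h=\mu(h)$ and $z_{\mu(h)}=h$ for every hole $h$, and $z_u=a$ for the $p$ pigeons outside the image of $\mu$. A block is $a$-perfect for at most one $a$. A \emph{term} is a conjunction of conditions of the form ``variable $=$ value'', and its \emph{width} is the number of conditions.

\begin{lemma}
\label{lem:list}
There is a list $\mathcal T$ of $p^{O(1)}$ terms of width at most $4$, each labeled by a key, such that every block satisfies exactly $p^2$ members of $\mathcal T$, and an $a$-perfect block satisfies only members labeled $a$.
\end{lemma}

\begin{proof}
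In a given block, say that $h$ and $u$ are \emph{matched} if $z_h=u$ and $z_u=h$, and let $k-1$ be the number of matched pairs. Consider three lists of terms.
\begin{itemize}
\item $\mathcal A$ consists of the empty term and all terms $(z_h=u)\wedge(z_u=h)$. The block satisfies $k$ of them.
\item $\mathcal B$ consists of all terms $(z_h=u)\wedge(z_u=c)$ with $c\in(H\cup K)\smallsetminus\{h\}$. The block satisfies one for each unmatched hole, so $p-k$ in all.
\item $\mathcal C$ consists of all terms $(z_u=a)$ with $a\in K$ and all terms $(z_u=h)\wedge(z_h=u')$ with $u'\ne u$. The block satisfies one for each unmatched pigeon, so $2p-k$ in all.
\end{itemize}
Let $\mathcal T$ have one member for each ordered pair in $\mathcal B\times\mathcal B$ and one for each ordered pair in $\mathcal C\times\mathcal A$, namely the conjunction of the pair. The block satisfies exactly
\[
(p-k)^2+(2p-k)k~=~p^2
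\]
members. Use the label $a$ for the pairs in $\mathcal C\times\mathcal A$ whose first component has the form $(z_u=a)$, and label the other members arbitrarily. An $a$-perfect block satisfies nothing in $\mathcal B$, and in $\mathcal C$ it satisfies only terms of the form $(z_u=a)$.
\end{proof}

Call an integer-valued function $\psi$ on blocks \emph{balanced} if, for every term of width at most $p-1$ (including the empty term), the sum of $\psi$ over the blocks satisfying the term is divisible by $p$. Let $\omega_a$ be the indicator function of the $a$-perfect blocks.

\begin{lemma}
\label{lem:design}
There is an integer-valued function $\nu$, supported on flagged blocks, such that $p\nmid\sum_z\nu(z)$ and $\nu-\omega_a$ is balanced for every key $a$.
\end{lemma}

\begin{proof}
We first show that $\omega_a-\omega_{a'}$ is balanced for all keys $a,a'$. Consider a term of width at most $p-1$. If none of its conditions assigns a key to a pigeon, then it is satisfied by equally many $a$-perfect and $a'$-perfect blocks. Otherwise we claim that, for every $a$, the number of $a$-perfect blocks satisfying it is divisible by $p$. If there is any such block, then the term prescribes $\mu$ on some $i$ holes and excludes some $j\ge 1$ further pigeons from the image of $\mu$, where $i+j\le p-1$. The number of injections of the other $p-1-i$ holes into the other $2p-1-i-j$ pigeons is
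\[
\frac{(2p-1-i-j)!}{(p-j)!}.
\]
This is divisible by $p$ because $p-j<p\le 2p-1-i-j$.

Fix a key $a_0$. Let $\theta(z)$ be $(-1)^{\text{number of flags equal to }1}$ if $z$ becomes $a_0$-perfect when all its flags are reset to $0$, and let $\theta(z)=0$ otherwise. A term of width at most $p-1$ leaves some flag free, and toggling that flag shows that $\theta$ sums to $0$ over the term. Put $\nu=\omega_{a_0}-\theta$. This function vanishes on unflagged blocks, and $\nu-\omega_a=(\omega_{a_0}-\omega_a)-\theta$ is balanced. Its total sum is the number of injections $H\to\Pi$, which is $(p+1)(p+2)\cdots(2p-1)$ and is not divisible by $p$.
\end{proof}

Next we split each variable between Alice and Bob. The alphabet $\Sigma_v$ of each variable $v$ has size at most $\sigma=2m$. Choose a prime $\ell$ with $2^{12}\sigma p^2\le\ell\le 2^{13}\sigma p^2$, and identify each $\Sigma_v$ with a subset of $\F_\ell$ containing $0$. Let $X=(\F_\ell^2)^n$ and $d=|X|=\ell^{2n}$. A pair $x,y\in X$ encodes a block $g(x,y)$ as follows. Variable $v$ has value $c\in\Sigma_v$ if $x_v-y_v$ is a nonzero multiple of $(1,c)$, and it has value $0$ if there is no such $c$. The players can read one variable by exchanging $x_v$ and $y_v$, which takes $O(\log p)$ bits.

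For $c\in\F_\ell$, let $L_c$ be the $0$-$1$ matrix indexed by $\F_\ell^2$ whose $(\xi,\eta)$ entry is $1$ when $\xi-\eta$ is a multiple of $(1,c)$, possibly zero. It is a sum of $\ell$ rectangles, one for each line of slope $c$. To an integer-valued function $\psi$ on blocks we associate the $d\times d$ integer matrix
\[
\widehat\psi~=~\sum_z\psi(z)\bigotimes_v\,(I-L_{z_v}).
\]
By an \emph{integer product} we mean an integer column vector times an integer row vector.

\begin{lemma}
\label{lem:lift}
Let $\varepsilon=(2^8p^2)^{-p}$.
\begin{itemize}
\item[(a)] If $\widehat\psi(x,y)\ne 0$, then $\psi(g(x,y))\ne 0$.
\item[(b)] If $p\nmid\sum_z\psi(z)$, then $\widehat\psi$ has rank at least $2^{-n}d$ over $\F_p$.
\item[(c)] If $\psi$ is balanced, then $\widehat\psi=D+pE$, where $D$ is a sum of at most $\varepsilon d$ integer products and $E$ is an integer matrix.
\end{itemize}
\end{lemma}

\begin{proof}
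(a) The $(\xi,\eta)$ entry of $I-L_c$ is nonzero only if $\xi-\eta$ is a nonzero multiple of $(1,c)$. So only the summand $z=g(x,y)$ can contribute to $\widehat\psi(x,y)$.

(b) Over $\F_p$, the columns of all the matrices $L_c$ with $c\in\Sigma_v$ span a space of dimension at most $\sigma\ell\le\ell^2/2$. Let $\pi_v$ be the quotient map by this space. Then $\pi_v(I-L_c)=\pi_v$ for every $c\in\Sigma_v$, and hence
\[
\Bigl(\bigotimes_v\pi_v\Bigr)\widehat\psi~=~\Bigl(\sum_z\psi(z)\Bigr)\bigotimes_v\pi_v.
\]
The right side has rank at least $(\ell^2/2)^n$.

(c) Expand the tensor products in $\widehat\psi$. For each set $S$ of variables and each assignment $(c_v)_{v\in S}$, we get the tensor product with factor $L_{c_v}$ at each $v\in S$ and factor $I$ elsewhere. Its coefficient is $(-1)^{|S|}$ times the sum of $\psi$ over the blocks extending the assignment, so it is divisible by $p$ when $|S|\le p-1$. Let $D$ collect the contributions with $|S|\ge p$. The number of integer products needed for $D$ is at most
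\[
\sum_{|S|\ge p}(\sigma\ell)^{|S|}\,\ell^{2(n-|S|)}~\le~2^n(\sigma/\ell)^p\,d~\le~(16\sigma/\ell)^p\,d~\le~\varepsilon d.\qedhere
\]
\end{proof}

\subsection{The Matrix}

Let $\Gamma=\F_p^p$. We regard $\gamma\in\Gamma$ as a table of pointers, in which $\gamma(j)$ names a flag of the $j$-th block. Define a total matrix $M_p$ with rows $(x,\alpha)$ and columns $(y,\beta)$, both ranging over $X^p\times\Gamma^K$. A row and a column together determine $p$ blocks, and one table for each key:
\[
z^i=g(x^i,y^i)\quad(i\in[p]),\qquad\qquad w_a=\alpha_a+\beta_a\quad(a\in K).
\]
Block $i$ \emph{wins} if there is a key $a$ such that $z^i$ is $a$-perfect and, for every $j<i$, flag $w_a(j)$ of $z^j$ equals $1$. The entry of $M_p$ is $1$ if no block wins, and it is $0$ otherwise.

\begin{lemma}
\label{lem:upper}
$M_p$ has a $p^{2(p-1)}$-fold cover of size $p^{O(p)}$.
\end{lemma}

\begin{proof}
We give a nondeterministic protocol. It maintains a candidate $i$, initially $p$, and runs the following round for $j=p-1,p-2,\ldots,1$.
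\begin{enumerate}
\item Guess a member of the list $\mathcal T$ from Lemma~\ref{lem:list}, read its variables in $z^i$, and abort unless it is satisfied. Let $a$ be its label.
\item Exchange $\alpha_a(j)$ and $\beta_a(j)$, and read flag $w_a(j)$ of $z^j$. If this flag is $0$, replace $i$ by $j$.
\end{enumerate}
If the flag is $1$, then block $j$ is flagged and does not win. If the flag is $0$, then the old candidate does not win: by Lemma~\ref{lem:list} it could win only with the key $a$, and that requires the flag to be $1$. So after the last round, no block other than the current candidate $i$ can be a winner. The players now read all of $z^i$. If it is $a$-perfect for some $a$, they exchange $\alpha_a$ and $\beta_a$ and read the flags named by $w_a$. They accept if and only if block $i$ does not win.

In every round, whatever has happened before, exactly $p^2$ guesses avoid aborting. Hence each $1$-entry has exactly $p^{2(p-1)}$ accepting transcripts, and each $0$-entry has none. Here a transcript includes the positions in $\mathcal T$ of the guessed members. Each round takes $O(\log p)$ bits and the final step takes $O(p\log p)$ bits, so there are $p^{O(p)}$ transcripts. The inputs consistent with a transcript form a rectangle, and the rectangles of the accepting transcripts are the required cover.
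\end{proof}

A high power of $p$ in the multiplicity turns out to be necessary.

\begin{lemma}
\label{lem:lower}
Let $p^e$ be the largest power of $p$ dividing $t$. If $e\le p/2$, then every $t$-fold cover of $M_p$ has size at least $p^{p^2-6}$. In particular, $\binr(M_p)\ge p^{p^2-6}$.
\end{lemma}

\begin{proof}
Let $R_1,\ldots,R_b$ be a $t$-fold cover. Since $2^{s-1}\ge p^{p^2}$, we may assume $b\le 2^{s-1}$.

\medskip
\noindent\emph{Step 1: Removing the tables.} We construct rectangles $Q_{k,a}\subseteq X^p\times X^p$, for $k\in[b]$ and $a\in K$, with two properties.
\begin{itemize}
\item[(i)] If all $p$ blocks encoded by $(x,y)$ are flagged, then $(x,y)$ lies in exactly $t$ of the $Q_{k,a}$.
\item[(ii)] If $(x,y)\in Q_{k,a}$, then there is no $i$ such that $z^i$ is $a$-perfect and $z^1,\ldots,z^{i-1}$ are all flagged.
\end{itemize}

Call a key $a$ \emph{bad} for a set $A\subseteq\Gamma^K$ if $|\{\alpha_a:\alpha\in A\}|\le|\Gamma|/2$. A set of density greater than $2^{-s}$ in $\Gamma^K$ has fewer than $s$ bad keys. For $x\in X^p$, let $A_k(x)$ be the set of $\alpha$ such that $(x,\alpha)$ is a row of $R_k$. Those sets among $A_1(x),\ldots,A_b(x)$ that have density at most $2^{-s}$ together occupy at most half of $\Gamma^K$, so we can fix $\alpha(x)$ outside all of them. Define $B_k(y)$ and $\beta(y)$ in the same way for the columns, and let
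\[
R'_k~=~\{x:\alpha(x)\in A_k(x)\}\times\{y:\beta(y)\in B_k(y)\}.
\]
For $(x,y)\in R'_k$, each of $A_k(x)$ and $B_k(y)$ has fewer than $s$ bad keys.

Order the keys and split them into $s$ groups of size $s$. Assign a key to each $(x,y)\in R'_k$ by taking the first group with no key bad for $A_k(x)$, and then the first key in that group that is not bad for $B_k(y)$. Let $Q_{k,a}$ consist of the pairs in $R'_k$ that are assigned $a$. Membership is a condition on $x$ together with a condition on $y$, so $Q_{k,a}$ is a rectangle. For each $k$, these rectangles partition $R'_k$.

If all blocks of $(x,y)$ are flagged, then no block wins, whatever the tables are. So the entry with row $(x,\alpha(x))$ and column $(y,\beta(y))$ lies in exactly $t$ of the $R_k$, which proves (i). Suppose (ii) fails for some $(x,y)\in Q_{k,a}$ and some $i$. Choose $\gamma\in\Gamma$ such that flag $\gamma(j)$ of $z^j$ is $1$ for all $j<i$. The sets $\{\alpha_a:\alpha\in A_k(x)\}$ and $\{\gamma-\beta_a:\beta\in B_k(y)\}$ each contain more than half of $\Gamma$, so they intersect. Thus $R_k$ contains an entry $((x,\alpha),(y,\beta))$ with $w_a=\gamma$. Block $i$ wins at this entry, so $R_k$ contains a $0$ of $M_p$, a contradiction.

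\medskip
\noindent\emph{Step 2: Comparing ranks.} For an integer matrix $A$, let $\rho(A)$ be the least number of integer products whose sum is congruent to $A$ modulo $p^{e+1}$. (For $e=0$ this is the rank over $\F_p$.) The function $\rho$ is subadditive, and $\rho(Q\circ A)\le\rho(A)$ for every rectangle $Q$. Moreover,
\begin{equation}
\label{eq:rho}
\rho(tA)~\ge~\rank_{\F_p}(A).
\end{equation}
Indeed, modulo $p^{e+1}$ the columns of $tA$ generate a group isomorphic to the column space of $A$ over $\F_p$. This group is contained in an abelian group with $\rho(tA)$ generators, so it too can be generated by at most $\rho(tA)$ elements.

Let $N=\widehat\nu$, with $\nu$ from Lemma~\ref{lem:design}, and let $P_a=\widehat{\omega_a}$. By Lemma~\ref{lem:lift}(a), $N^{\otimes p}$ is supported on pairs all of whose blocks are flagged. Property (i) therefore gives
\begin{equation}
\label{eq:sum}
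t\,N^{\otimes p}~=~\sum_{k,a}Q_{k,a}\circ N^{\otimes p}.
\end{equation}
By \eqref{eq:rho} and Lemma~\ref{lem:lift}(b), the left side has $\rho(tN^{\otimes p})\ge 2^{-np}d^p$.

To bound a summand on the right, use the telescoping identity
\[
N^{\otimes p}-(N-P_a)^{\otimes p}~=~\sum_{i=1}^pN^{\otimes(i-1)}\otimes P_a\otimes(N-P_a)^{\otimes(p-i)}.
\]
The $i$-th matrix in this sum is supported on pairs for which $z^i$ is $a$-perfect and $z^1,\ldots,z^{i-1}$ are flagged. By (ii) it vanishes on $Q_{k,a}$. Hence
\[
Q_{k,a}\circ N^{\otimes p}~=~Q_{k,a}\circ(N-P_a)^{\otimes p}.
\]
Since $\nu-\omega_a$ is balanced, we can write $N-P_a=D+pE$ as in Lemma~\ref{lem:lift}(c). Expand $(D+pE)^{\otimes p}$ into $2^p$ tensor products. Those with more than $e$ factors $pE$ vanish modulo $p^{e+1}$. Each of the others has at least $p/2$ factors $D$, and $pE$ is a sum of $d$ integer products, so each is a sum of at most $\varepsilon^{p/2}d^p$ integer products. It follows that
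\[
\rho\bigl(Q_{k,a}\circ N^{\otimes p}\bigr)~\le~2^p\varepsilon^{p/2}d^p~=~2^{p-4p^2}p^{-p^2}d^p.
\]
There are $bm$ summands in \eqref{eq:sum}, so $bm\ge 2^{4p^2-p-np}\,p^{p^2}\ge p^{p^2}$. As $m=p^6$, the lemma follows.
\end{proof}

\subsection{Separations}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
By Lemma~\ref{lem:upper} there is a constant $C\ge 1$ such that $\unif(M_p)\le p^{Cp}$ for all odd primes $p$. Given a large $r$, let $k=\lfloor\log r/(3C\log\log r)\rfloor$. Then $k\cdot(2k)^{2Ck}\le(2k)^{3Ck}\le r$.

For (1), take $M=M_p$ for a prime $p$ with $k<p\le 2k$. Then $\unif(M)\le r$, and Lemma~\ref{lem:lower} gives
\[
\log\binr(M)~\ge~(p^2-6)\log p~=~\Omega\bigl(\log^2r/\log\log r\bigr).
\]

For (2), let $M$ be the direct sum of the matrices $M_p$ over all primes $p$ with $k<p\le 2k$. Then $\nnr(M)\le k\cdot(2k)^{2Ck}\le r$. A $t$-fold cover of $M$ restricts to a $t$-fold cover of each $M_p$. If one of these primes $p$ has exponent at most $p/2$ in $t$, then the cover has size at least $p^{p^2-6}\ge 2^{\Omega(k^2)}$ by Lemma~\ref{lem:lower}. Otherwise, since $M$ has a $1$-entry, the size of the cover is at least
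\[
t~\ge~\Bigl(\prod_{k<p\le 2k}p\Bigr)^{k/2}~=~2^{\Omega(k^2)}
\]
by the prime number theorem. Thus $\log\unif(M)\ge\Omega(k^2)=\Omega\bigl(\log^2r/(\log\log r)^2\bigr)$.
\end{proof}


\section{Open Questions}
\label{sec:open}

Is \eqref{eq:quadratic} tight up to a constant factor? A better analysis of $M_p$ cannot show this. The players can evaluate $M_p$ deterministically with $O(p^2\log p)$ bits by reading every block and then at most $p$ tables, so $\binr(M_p)=p^{\Theta(p^2)}$.

How small can a partial matrix with nonnegative rank $r$ and binary rank $2^r-1$ be? Theorem~\ref{thm:and} reaches binary rank $2^{\Omega(r)}$ with $2^r$ rows and columns. We do not know whether $2^{r-o(r)}$ is possible with $2^{r^{O(1)}}$ rows and columns.

Finally, what is the largest binary rank of a partial matrix with uniform cover number $r$? Theorem~\ref{thm:and} and Lemma~\ref{lem:types} place the base of its exponential growth between $(27/16)^{1/4}>1.139$ and $2$.


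\end{document}
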